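\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1:} (\emph{#2})}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}

\begin{document}

\title[Bubbling or dispersion for Wave-Maps]
{Bubbling or dispersion for Wave-Maps in dimension $2+1$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Sterbenz and Tataru that a wave map from a light cone in $\R^{2+1}$ into a compact manifold either bubbles off a harmonic map or becomes energy dispersed, both at the tip of the cone and at infinity. One scale invariant integral decides which alternative occurs, and the bubble is found on a single time slice.
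\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article gives a simpler proof of the main results of Sterbenz and Tataru \cite[Theorems 1.3 and 1.5]{ST} on large data wave maps. Let $\M\subset\R^N$ be a compact Riemannian manifold, isometrically embedded, with second fundamental form $\mathcal S$. A wave map is an $\M$-valued solution of
\begin{equation}\label{wm}
\Box\Phi=\mathcal S(\Phi)(\partial^\mu\Phi,\partial_\mu\Phi),\qquad \Box=-\partial_t^2+\Delta_x ,
\end{equation}
that is, of $\Box\Phi\perp T_\Phi\M$. A weak solution is an $H^1_{loc}$ map which satisfies \eqref{wm} in distributions. Initial data are pairs $(f,g)$ with $f\in\M$ and $g\in T_f\M$, and $\Phi[t]=(\Phi(t),\partial_t\Phi(t))$. We write
\[
e=\tfrac12\big(|\partial_t\Phi|^2+|\nabla_x\Phi|^2\big),\qquad p_j=\partial_t\Phi\cdot\partial_j\Phi,\qquad \E_U[\Phi](t)=\int_U e\,dx ,
\]
and omit $U$ when $U=\R^2$. Note that $|p|\le e$.

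We use finite speed of propagation for smooth solutions (see \cite{SS}) in two forms: uniqueness in domains of dependence, and the inequality
\begin{equation}\label{fsp}
\E_{B(x,r)}[\Phi](t)\le\E_{B(x,r+|t-t'|)}[\Phi](t').
\end{equation}
Beyond this, the proof relies on two published theorems, both of which are also used in \cite{ST}. The first is the small energy theory, due to Tao for spheres and to Tataru for general targets.

\begin{thm}[\cite{Tao,Tat}]\label{small}
There is $E_0=E_0(\M)>0$ with the following properties.
\begin{enumerate}[(i)]
\item Smooth data which are constant outside a compact set and have energy at most $E_0$ generate a global smooth wave map $\Phi$. For $\chi\in C_c^\infty(\R^{2+1})$ and $\Lambda\ge1$ it satisfies, with $C_\chi$ independent of $\Phi$,
\begin{equation}\label{mod}
\int_{||\tau|-|\xi||\ge\Lambda}(\tau^2+|\xi|^2)\,|\widehat{\chi\Phi}|^2\,d\tau\,d\xi\le C_\chi\Lambda^{-1}.
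\end{equation}
\item The solution map extends continuously, with values in $C(\R;\dot H^1\times L^2)$, to all data of energy at most $E_0$. For $s<1$ close to $1$, any two of these solutions satisfy
\begin{equation}\label{lip}
\sup_t\|\Phi[t]-\Psi[t]\|_{\dot H^s\times\dot H^{s-1}}\lesssim\|\Phi[0]-\Psi[0]\|_{\dot H^s\times\dot H^{s-1}}.
\end{equation}
\end{enumerate}
\end{thm}

Estimate \eqref{mod} is the local form of the $\dot X^{1,1/2}_\infty$ bound for these solutions.\footnote{The global bound says that the part of $\nabla_{t,x}\Phi$ at frequencies $||\tau|-|\xi||\ge\Lambda$ is $O(\Lambda^{-1/2})$ in $L^2$. To localize it, multiply by a Schwartz function $\eta$ which has compactly supported Fourier transform and no zeros on the support of $\chi$. This gives an $L^2$ function with the same decay. Multiplication by $\chi/\eta\in C_c^\infty$ preserves that decay, and $\Phi\nabla_{t,x}\chi$ is bounded in $H^1$.}
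A \emph{finite energy wave map} is a map of finite energy which agrees near each point with one of the solutions in (ii); compare \cite{STed}. The second theorem is elliptic.

\begin{thm}[H\'elein \cite{H}]\label{helein}
A weakly harmonic $H^1_{loc}$ map from a planar domain into $\M$ is smooth.
\end{thm}

For an interval $I\subset(0,\infty)$ let $C_I=\{t\in I,\ |x|\le t\}$, and let $S_t$ be the section of the cone at time $t$. Smoothness in $C_I$ includes the lateral boundary. With $r=|x|$ and $L=\partial_t+\partial_r$, the energy identity in the cone is
\begin{equation}\label{flux}
\F_{[s,t]}:=\E_{S_t}[\Phi]-\E_{S_s}[\Phi]=\frac12\int_s^t\!\int_{\partial S_{t'}}\big(|L\Phi|^2+r^{-2}|\partial_\theta\Phi|^2\big)\,dl\,dt' .
\end{equation}
In particular $\E_{S_t}[\Phi]$ is nondecreasing. We denote by $P_k$, $k\in\Z$, the spatial Littlewood--Paley projections.

\subsection{The Question of Blowup}
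The first theorem describes a wave map near the tip of the cone.

\begin{thm}\label{blow}
Let $\Phi:C_{(0,1]}\to\M$ be a smooth wave map, and let $E=\lim_{t\to0}\E_{S_t}[\Phi]$. Exactly one of the following holds.
\begin{enumerate}[A)]
\item There are points $(t_n,x_n)$ in the cone and scales $r_n>0$ with
\[
t_n\to0,\qquad \limsup|x_n|/t_n<1,\qquad r_n/t_n\to0,
\]
such that $\Phi(t_n+r_nt,x_n+r_nx)$ converges strongly in $H^1_{loc}(\R^{2+1})$ to a Lorentz transform of a harmonic map $\Phi^{(\infty)}:\R^2\to\M$ with
\[
0<\E[\Phi^{(\infty)}]\le E .
\]
\item For every $\epsilon>0$ there are $t_0\in(0,1]$ and an extension of $\Phi$ to a smooth wave map on $(0,t_0]\times\R^2$ such that, at all times $t$ in this interval,
\begin{equation}\label{disp}
\E[\Phi]\le E+\epsilon,\qquad
\sup_{k\in\Z}\big(\|P_k\Phi(t)\|_{L^\infty}+2^{-k}\|P_k\partial_t\Phi(t)\|_{L^\infty}\big)\le\epsilon .
\end{equation}
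\end{enumerate}
\end{thm}

\subsection{The Question of Scattering}
The second theorem is its counterpart at infinity.

\begin{thm}\label{scat}
Let $\Phi:C_{[1,\infty)}\to\M$ be a smooth wave map with $E=\lim_{t\to\infty}\E_{S_t}[\Phi]<\infty$. Exactly one of the following holds.
\begin{enumerate}[A)]
\item Alternative A) of Theorem~\ref{blow} holds with $t_n\to\infty$ in place of $t_n\to0$.
\item For every $\epsilon>0$ there are $t_0>1$ and an extension of $\Phi$ to a finite energy wave map on $[t_0,\infty)\times\R^2$ which satisfies \eqref{disp} for all $t\ge t_0$.
\end{enumerate}
\end{thm}

\begin{rem}
In \cite{ST} the energy bound in B) is written $(1+\epsilon^8)E$. Since $\epsilon$ is arbitrary, the two forms are equivalent when $E>0$. When $E=0$, Theorem~\ref{scat} is trivial in either form. In Theorem~\ref{blow} the multiplicative form presupposes $E>0$, which is the concentration scenario considered in \cite{ST}. The bound in A) is printed there with the $\dot H^1$ norm of $\Phi^{(\infty)}$; what is proved and used there is the bound on its energy stated above.
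\end{rem}

Combined with the regularity theorem for energy dispersed solutions \cite{STed}, these results give the threshold theorem for wave maps, as explained in \cite{ST}. We neither use nor reprove the theorem of \cite{STed}.

The scheme of \cite{ST} was adapted to the Maxwell--Klein--Gordon and Yang--Mills equations by Oh and Tataru \cite{OT1,OT2}. It is also the starting point of the finer results for sphere targets of Grinis \cite{Gr} and of Duyckaerts, Jia, Kenig and Merle \cite{DJKM2}. We keep three of its components: the monotonicity formula with a shifted vertex, which goes back to Grillakis \cite{Gri} and Tao \cite{Tao2}; the use of \eqref{mod} to gain compactness; and the construction of the extensions.

Other ingredients are familiar from related problems. Good times are selected by covering or maximal function arguments in \cite{Str,DJKM1}, and \cite{DJKM1} also studies waves concentrated near the cone through their weak limits. Blowing up at the smallest concentration scale is the method of Sacks and Uhlenbeck \cite{SU}, and limiting energy measures are used in this setting in \cite{Gr}. The Hopf differential appears as in Lemaire \cite{Lem}, and the almost subharmonicity of the logarithm of the distance is classical for minimal surfaces. The next section explains what is different here.

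\section{Overview of the Proof}

We treat both theorems at once. Let $I=(0,1]$ and $t_*=0$ in the first case, and let $I=[1,\infty)$ and $t_*=\infty$ in the second. Set
\[
Z=\partial_t+\frac xt\cdot\nabla_x,\qquad e_Z=e+\frac xt\cdot p,
\]
and define the scale invariant quantities
\[
\D(t)=\int_{S_t}e_Z\,dx,\qquad \K(t)=\int_{S_t}|Z\Phi|^2\,dx .
\]
In the cone we have
\begin{equation}\label{eZ}
(1-r/t)\,e\le e_Z\le2e .
\end{equation}
The integral $\D$ measures the energy which is not outgoing radiation along the boundary of the cone. We show that
\begin{equation}\label{crit}
\lim_{t\to t_*}\D(t)=0\ \Longrightarrow\ \text{B)},\qquad\qquad
\limsup_{t\to t_*}\D(t)>0\ \Longrightarrow\ \text{A)},
\end{equation}
and that A) and B) exclude each other.

\step{1}{Small $\D$ gives dispersion} This is a fixed time statement, proved by taking a weak limit. It replaces the angular multiplier estimates and the analysis of frequency regimes in \cite[\S6.3--6.4]{ST}.

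\step{2}{A lower bound for $\D$ propagates backward} The monotone quantity with shift $a$ lies between $\frac12\D(t)$ and $\sqrt{t/a}\,\D(t)+\sqrt{a/t}\,\E_{S_t}$. Taking $a$ to be a small multiple of $s$ gives, up to flux,
\[
\D(t)^2\lesssim\E_{S_s}\,\D(s),\qquad s\le t .
\]
This is the main observation. It removes the translated cones and the logarithmic averaging over them in \cite[Lemma 3.4 and \S6.5]{ST}.

\step{3}{One time slice} We choose a time at which the maximal function of $\K$ is small. On that slice every point and every scale is almost stationary, so the concentration scale can be chosen as in an elliptic problem. This replaces the energy barrier, the time dependent scale and its three cases in \cite[\S6.6--6.7]{ST}.

\step{4}{The limit} If the energy on that slice does not concentrate, the limit is a nonconstant self-similar solution. We exclude this by a maximum principle argument, without energy estimates on hyperboloids or the theorems of Qing \cite{Q} and Lemaire \cite{Lem}. So the energy concentrates, and rescaling gives the bubble. Inequality \eqref{fsp} upgrades convergence on a time slab, which is the form obtained in \cite{ST}, to convergence on all of $\R^{2+1}$.

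\section{Weighted Energy Estimates}

Let $m$ be the Minkowski metric. For a smooth wave map, the tensor
\[
T_{\mu\nu}=\partial_\mu\Phi\cdot\partial_\nu\Phi-\tfrac12m_{\mu\nu}\,\partial^\lambda\Phi\cdot\partial_\lambda\Phi
\]
is divergence free, with $T_{00}=e$ and $T_{0j}=p_j$. For $a>0$ put
\[
\rho_a=\sqrt{(t+a)^2-r^2},\qquad X_a=\frac{tZ+a\partial_t}{\rho_a},
\]
\[
M_a(t)=\int_{S_t}T(\partial_t,X_a)\,dx=\int_{S_t}\frac{te_Z+ae}{\rho_a}\,dx .
\]

\begin{lem}\label{mono}
Let $\Phi$ be a smooth wave map in $C_{[s,t]}$, with $0<s\le t\le1$, and let $0<a\le1$. Then
\begin{gather}
M_a(t)+\iint_{C_{[s,t]}}\frac{|X_a\Phi|^2}{\rho_a}\le M_a(s)+2a^{-1/2}\F_{[s,t]},\label{mor}\\
\tfrac12\D(t)\le M_a(t)\le\sqrt{t/a}\;\D(t)+\sqrt{a/t}\;\E_{S_t}[\Phi].\label{comp}
\end{gather}
\end{lem}

\begin{proof}
Write $X=X_a$. We have $m(X,X)=-1$ and $\partial_\mu X_\nu=\rho_a^{-1}(m_{\mu\nu}+X_\mu X_\nu)$. Hence
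\[
\partial^\mu(T_{\mu\nu}X^\nu)=\rho_a^{-1}\big(\operatorname{tr}T+T(X,X)\big)=\rho_a^{-1}|X\Phi|^2 .
\]
Integrating over $S_t$ gives
\[
M_a'(t)+\int_{S_t}\frac{|X\Phi|^2}{\rho_a}\,dx=\int_{\partial S_t}T(L,X)\,dl .
\]
On $\partial S_t$,
\[
T(L,X)=\frac{(2t+a)|L\Phi|^2+a\,r^{-2}|\partial_\theta\Phi|^2}{2\sqrt{a(2t+a)}}
\le a^{-1/2}\big(|L\Phi|^2+r^{-2}|\partial_\theta\Phi|^2\big),
\]
so \eqref{mor} follows from \eqref{flux}. For \eqref{comp}, use $\sqrt{at}\le\rho_a\le t+a$ on $S_t$, together with $e\ge\frac12e_Z\ge0$.
\end{proof}

Applying the lemma with two different shifts gives all the dynamical information we need.

\begin{prop}\label{back}
Given $\bar E,\delta>0$, there are $c>0$ and $\gamma<1$ such that the following holds for all sufficiently small $\alpha>0$. Let $\Phi$ be a smooth wave map in $C_{[\alpha,1]}$ with
\[
\E_{S_1}[\Phi]\le\bar E,\qquad\F_{[\alpha,1]}\le\alpha,\qquad\D(1)\ge\delta .
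\]
Then, with an implicit constant depending only on $\bar E$,
\begin{gather}
\int_\alpha^1\K(t)\,\frac{dt}t\lesssim1,\label{K}\\
\E_{B(0,\gamma s)}[\Phi](s)\ge c\qquad\text{for all }s\in[\sqrt\alpha,1].\label{inside}
\end{gather}
\end{prop}

\begin{proof}
For $a\ge\alpha$, the last term in \eqref{mor} is at most $2\sqrt\alpha$.

First take $a=s=\alpha$. Since $M_\alpha(\alpha)\le3\bar E$ by \eqref{comp}, we obtain
\begin{equation}\label{bdd}
\sup_{\alpha\le t\le1}M_\alpha(t)+\iint_{C_{[\alpha,1]}}\frac{|X_\alpha\Phi|^2}{\rho_\alpha}\lesssim1 .
\end{equation}
As $tZ=\rho_\alpha X_\alpha-\alpha\partial_t$ and $\rho_\alpha\le2t$, we have
\[
t^{-1}|Z\Phi|^2\lesssim\rho_\alpha^{-1}|X_\alpha\Phi|^2+\alpha^2t^{-3}e .
\]
Integrating over $C_{[\alpha,1]}$ gives \eqref{K}.

Next let $s\in[\sqrt\alpha,1]$, and take $a=\eta^2s$ with $\eta=\delta/(8\bar E)$. We have $\eta\le\frac14$ by \eqref{eZ}, so $\alpha\le a\le1$ when $\alpha$ is small. Lemma~\ref{mono} gives
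\[
\frac\delta2\le M_a(1)\le M_a(s)+2\sqrt\alpha\le\frac{\D(s)}\eta+\frac\delta8+2\sqrt\alpha .
\]
Thus, for small $\alpha$, we have $\D(s)\ge\eta\delta/4=:4c$.

Finally, $e_Z\le s^{-1}\rho_\alpha T(\partial_t,X_\alpha)$ on $S_s$. By \eqref{bdd},
\[
\int_{\gamma s\le r\le s}e_Z\,dx\lesssim\big((1+\sqrt\alpha)^2-\gamma^2\big)^{1/2}.
\]
The left side is therefore at most $2c$ if $\gamma$ is close to $1$ and $\alpha$ is small. The rest of $\D(s)$ is at least $2c$, and $e_Z\le2e$ gives \eqref{inside}.
\end{proof}

\section{Self-Similar Wave-Maps of Finite Energy}

\begin{prop}\label{ss}
Let $\psi\in H^1(B(0,1);\M)$. If $\psi(x/t)$ is a weak solution of \eqref{wm} in the open cone $\{|x|<t\}$, then $\psi$ is constant.
\end{prop}

\begin{proof}
A solution which is homogeneous of degree zero restricts to a weakly harmonic map on the hyperboloid $t^2-|x|^2=1$. The formula $x/t=2z/(1+|z|^2)$ parametrizes the hyperboloid conformally by the unit disc. Hence $w(z)=\psi\big(2z/(1+|z|^2)\big)$ is weakly harmonic in the disc, and it is smooth by Theorem~\ref{helein}.

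Write $z=\varrho e^{i\theta}$. Since $\Delta w\perp T_w\M$, the Hopf differential $\varphi=\partial_zw\cdot\partial_zw$ is holomorphic. So
\[
4z^2\varphi=|\varrho\,\partial_\varrho w|^2-|\partial_\theta w|^2-2i\varrho\,\partial_\varrho w\cdot\partial_\theta w
\]
has mean zero on circles centered at $0$, and we may set
\[
h(\varrho)=\int_0^{2\pi}|\varrho\,\partial_\varrho w|^2d\theta=\int_0^{2\pi}|\partial_\theta w|^2d\theta .
\]
The change of variables $r=2\varrho/(1+\varrho^2)$ gives
\[
\int_0^1\frac{1+\varrho^2}{1-\varrho^2}\,h(\varrho)\,\frac{d\varrho}\varrho=\int_{B(0,1)}|\partial_r\psi|^2dx<\infty .
\]
Therefore $\nabla w\in L^2$, and $h(\varrho_j)\to0$ along some sequence $\varrho_j\to1$. Cauchy's formula on these circles shows that $\varphi=0$, so $\partial_1w$ and $\partial_2w$ are orthogonal and of equal length. The oscillation of $w$ on the circles also tends to zero. After passing to a subsequence, there is thus $q\in\M$ with $\sup_{|z|=\varrho_j}|w-q|\to0$.

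Put $u=w-q$. Conformality gives $\sum_i(u\cdot\partial_iw)^2\le\frac12|u|^2|\nabla w|^2$. Since $\M$ is compact, the component of $u$ normal to $\M$ at $w$ is $O(|u|^2)$, and so $|u\cdot\Delta w|\lesssim|u|^2|\nabla w|^2$. Hence $F_\delta=\log(1+|u|^2/\delta)$ satisfies
\[
\Delta F_\delta=\frac{2|\nabla w|^2+2u\cdot\Delta w}{\delta+|u|^2}-\frac{4\sum_i(u\cdot\partial_iw)^2}{(\delta+|u|^2)^2}\ge-C|\nabla w|^2,
\]
uniformly in $\delta>0$. Integrating over discs, we see that the mean $\bar F_\delta(\varrho)$ of $F_\delta$ on $|z|=\varrho$ obeys $\varrho\bar F_\delta'(\varrho)\ge-C'$. Since $\bar F_\delta(\varrho_j)\to0$, it follows that
\[
\bar F_\delta(\varrho)\le C'\log(1/\varrho),\qquad0<\varrho<1 .
\]
Letting $\delta\to0$ forces $u=0$.
\end{proof}

\section{Localization and Compactness}

We begin with the usual way of extending data from a disc.

\begin{lem}\label{ext}
Let $\kappa>0$ be small, depending on $\M$. Let $(f,g)$ be smooth data on $\overline{B(0,R)}$ with $\int_0^{2\pi}|\partial_\theta f(R,\theta)|^2d\theta\le\kappa$, and let $q\in\M$ lie within distance $\sqrt\kappa$ of $f(\partial B(0,R))$. Then $(f,g)$ extends to smooth data on $\R^2$ which equal $(q,0)$ outside $B(0,2R)$ and have energy $O(\kappa)$ outside $B(0,R)$.
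\end{lem}

\begin{proof}
Scale to $R=1$, and extend the data smoothly to a slightly larger disc. On the unit circle, $|f-q|\lesssim\sqrt\kappa$. For small $h>0$ take a smooth function $\sigma$ with $0\le\sigma'\le1$, which equals $r$ for $r\le1+h$ and is constant for $r\ge1+2h$. Let $\zeta(r)$ be a fixed cutoff, equal to $1$ for $r\le\frac32$ and to $0$ for $r\ge2$. Let $\pi$ be the nearest point projection to $\M$. Replace $f$ by
\[
\pi\big(q+\zeta(r)(f(\sigma(r),\theta)-q)\big),
\]
and cut off $g$ between $r=1$ and $r=1+h$. As $h\to0$, the energy in $r>1$ tends to that of $\pi\big(q+\zeta(r)(f(1,\theta)-q)\big)$, which is $O(\kappa)$.
\end{proof}

If smooth data on $\overline{B(x,2R)}$ have energy at most $E_1$, then the lemma applies with $\kappa=3E_1$ on some concentric circle with radius in $[R,2R]$. We may therefore fix $E_1=E_1(\M)>0$ so small that the following holds.

\begin{quote}
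\textbf{(Loc)} Smooth data on $\overline{B(x,2R)}$ of energy at most $E_1$ agree on $B(x,R)$ with smooth data on $\R^2$ which have energy at most $E_0$ and are constant outside $B(x,4R)$.
\end{quote}

Let $Q_R$ denote the closed double cone $\{|t|+|x|\le R\}$.

\begin{prop}\label{cpt}
Let $\Phi_n$ be smooth wave maps in $Q_{2R}$ with $\E_{B(0,2R)}[\Phi_n](0)\le E_1$. Let $X=\partial_t+b\cdot\nabla_x$, where $b$ is continuous and $\beta=\sup_{Q_R}|b|<1$. Suppose that $\Phi_n\rightharpoonup\Psi$ in $H^1(Q_R)$ and $X\Phi_n\to0$ in $L^2(Q_R)$. Then $\Phi_n\to\Psi$ strongly in $H^1_{loc}$ in the interior of $Q_R$, and $\Psi$ is a weak solution there.
\end{prop}

\begin{proof}
Let $\chi$ be a test function supported in the interior of $Q_R$, and let $w_n=\chi(\Phi_n-\Psi)$. Then $w_n$ is bounded in $H^1$ and tends to zero in $L^2$. By (Loc) and uniqueness, $\Phi_n$ agrees in $Q_R$ with a global solution of small energy. So \eqref{mod} holds for $\chi\Phi_n$, and hence for its weak limit $\chi\Psi$. Using Plancherel's theorem and splitting at $||\tau|-|\xi||=\Lambda$, we get
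\[
\big|\,\|\nabla_xw_n\|_{L^2}^2-\|\partial_tw_n\|_{L^2}^2\big|\lesssim_\chi\Lambda\|w_n\|_{L^2}\|\nabla_{t,x}w_n\|_{L^2}+\Lambda^{-1}.
\]
As $\Lambda$ is arbitrary, the left side tends to zero. On the other hand $X\Psi=0$, so $Xw_n\to0$ in $L^2$ and
\[
\|\partial_tw_n\|_{L^2}\le\beta\|\nabla_xw_n\|_{L^2}+o(1).
\]
Since $\beta<1$, these two facts give $w_n\to0$ in $H^1$. Strong convergence allows us to pass to the limit in \eqref{wm}.
\end{proof}

\section{Proof of Theorems~\ref{blow} and \ref{scat}}

The first two subsections prove the first implication in \eqref{crit}. The next two prove the second, and the last shows that the alternatives are exclusive.

\subsection{Extension outside the cone}
This step follows \cite[\S6.1--6.2]{ST}. By the \emph{exterior energy} at time $t$ we mean the energy in $\{|x|>t\}$.

\begin{lem}\label{outer}
For every $\eta>0$ there are $t_0\in I$ and an extension of $\Phi$, defined on $\R^2$ for all times between $t_0$ and $t_*$, with energy at most $E+\eta$ and exterior energy at most $\eta$. It is a smooth wave map if $t_*=0$, and a finite energy wave map if $t_*=\infty$.
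\end{lem}

\begin{proof}
We may assume $\eta\le E_1/4$. The total flux is finite and $\int dt/t$ diverges at $t_*$. So \eqref{flux} gives times $s_k\to t_*$ at which $\int_0^{2\pi}|\partial_\theta\Phi|^2d\theta\to0$ on $\partial S_{s_k}$. By Lemma~\ref{ext}, we can extend $\Phi[s_k]$ to $\R^2$ with exterior energy $\eta_k\to0$. Let $\Phi_k$ be the solution with these data, evolved backward in time.

We claim that $\Phi_k$ exists and is smooth on any interval $[s,s_k]\subset I$ for which $\eta_k+\F_{[s,s_k]}\le E_1/2$. As long as it exists, it equals $\Phi$ in the cone, and its exterior energy at time $t$ is $\eta_k+\F_{[t,s_k]}$. Since $\Phi$ is smooth on the compact set $C_{[s,s_k]}$, there is a fixed $R>0$ such that every disc of radius $2R$ carries energy at most $E_1$ at each of these times. By (Loc), Theorem~\ref{small} and uniqueness, the local solutions patch together and continue $\Phi_k$ for a further time $R/2$. Finitely many such steps prove the claim.

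If $t_*=0$, take $t_0=s_k$ with $k$ so large that $\eta_k+\F_{(0,s_k]}\le\eta$. Then $\Phi_k$ is the required extension.

If $t_*=\infty$, fix $t_0>1$ with $\F_{[t_0,\infty)}\le\eta$. For large $k$, the map $\Phi_k$ is defined on $[t_0,s_k]$, and $\E[\Phi_k]\to E$. By Arzel\`a--Ascoli, a subsequence converges in $C_{loc}([t_0,\infty);L^2_{loc})$ to an extension $\tilde\Phi$ of $\Phi$.

Fix a point $(t_1,x_1)$ with $t_1\ge t_0$. As above, $\E_{B(x_1,2R)}[\Phi_k](t_1)\le E_1$ for some $R$ independent of $k$. Apply (Loc) to these data. By the freedom in the choice of $q$ in Lemma~\ref{ext}, we may take the constant value at infinity to be independent of $k$ along a subsequence. A further subsequence of the localized data converges weakly in the energy space, to data of energy at most $E_0$. Since the differences are supported in a fixed disc, the convergence is strong in $\dot H^s\times\dot H^{s-1}$ for $0<s<1$. By \eqref{lip}, $\tilde\Phi$ agrees near $(t_1,x_1)$ with the solution generated by the limiting data.

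By lower semicontinuity $\E[\tilde\Phi]\le E$, so $\tilde\Phi$ is a finite energy wave map. Its exterior energy is at most $E-\E_{S_t}[\Phi]\le\eta$.
\end{proof}

\subsection{Outgoing energy is dispersed}

\begin{lem}\label{static}
Given $\bar E,\epsilon>0$, there is $\eta>0$ with the following property. If $t>0$ and the data $(f,g)$ have energy at most $\bar E$ and satisfy
\begin{equation}\label{null}
\int_{|x|\le t}e_Z\,dx+\int_{|x|>t}e\,dx\le\eta,
\end{equation}
then $\|P_kf\|_{L^\infty}+2^{-k}\|P_kg\|_{L^\infty}\le\epsilon$ for all $k\in\Z$.
\end{lem}

\begin{proof}
Suppose not. After dyadic rescalings, we find data $(f_n,g_n)$ of bounded energy and times $t_n$ for which the left side of \eqref{null} tends to zero, and points $x_n$ with
\[
|P_0f_n(x_n)|+|P_0g_n(x_n)|\ge\epsilon/2 .
\]
Now $P_0f_n$ is the convolution of $\nabla f_n$ with a Schwartz kernel. So, along a subsequence, $(\nabla f_n,g_n)(x_n+\cdot)$ converges weakly in $L^2$ to a nonzero pair $(G,g)$, and $G$ is curl free. We show that $(G,g)=0$. We may assume that $t_n$ is bounded or tends to infinity.

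Suppose $t_n$ is bounded. For each $\delta>0$, by \eqref{eZ}, the energy outside the annulus $(1-\delta)t_n\le|x|\le t_n$ tends to zero. This annulus has area $O(\delta)$. By Cauchy--Schwarz, the pairing of $(G,g)$ with any test function is $O(\delta^{1/2})$, and so it vanishes.

Suppose $t_n\to\infty$. We may assume that $x_n/\max(t_n,|x_n|)\to b$, where $|b|\le1$. For fixed $R$, we have $x/t_n=b+o(1)$ on $B(x_n,R)\cap\{|x|\le t_n\}$. Hence the integral over $B(x_n,R)$ of
\[
e+b\cdot p=\tfrac12|g_n+b\cdot\nabla f_n|^2+\tfrac12\big(|\nabla f_n|^2-|b\cdot\nabla f_n|^2\big)
\]
tends to zero. Let $\omega$ be a unit vector orthogonal to $b$. The last bracket is at least $|\omega\cdot\nabla f_n|^2$, so $g+b\cdot G=0$ and $\omega\cdot G=0$. Since $G$ is curl free, $(\omega\cdot\nabla)G=\nabla(\omega\cdot G)=0$. An $L^2$ function which is constant in one direction vanishes. Thus $G=0$ and $g=0$.
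\end{proof}

Assume now that $\D(t)\to0$ as $t\to t_*$. Given $\epsilon>0$, take $\eta$ from Lemma~\ref{static} with $\bar E=E+\epsilon$. Apply Lemma~\ref{outer} with $\min(\epsilon,\eta/2)$, and move $t_0$ toward $t_*$ until $\D\le\eta/2$ on the whole interval. Then \eqref{null} holds at all these times, and B) follows.

\subsection{Choice of a time slice}
Assume next that $\D(\lambda)\ge\delta>0$ along a sequence of times $\lambda\to t_*$. Let $\bar E=\sup_I\E_{S_t}[\Phi]$, and take $c$ and $\gamma$ from Proposition~\ref{back}.

Let $\alpha=1/n$. Since $\E_{S_t}[\Phi]$ has a finite limit at $t_*$, we can choose $\lambda_n$ from our sequence so that $\alpha\lambda_n\to t_*$ and $\F_{[\alpha\lambda_n,\lambda_n]}\le\alpha$. For large $n$, Proposition~\ref{back} applies to $\Phi(\lambda_nt,\lambda_nx)$.

By \eqref{K}, the function $\sigma\mapsto\K(\lambda_ne^\sigma)$, restricted to $[-\log n,0]$, has bounded $L^1$ norm. By the weak $(1,1)$ inequality, its Hardy--Littlewood maximal function is $O(1/\log n)$ at some point $\sigma_n\in[-\frac12\log n,-\log2]$. Set
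\[
t_n=\lambda_ne^{\sigma_n},\qquad\Phi_n(t,x)=\Phi(t_nt,t_nx).
\]
Then $t_n\to t_*$. The maps $\Phi_n$ are defined in $C_{[1/2,3/2]}$, where $\E_{S_t}[\Phi_n]\to E$ uniformly in $t$. By \eqref{inside} and the choice of $\sigma_n$, they satisfy
\begin{gather}
\E_{B(0,\gamma)}[\Phi_n](1)\ge c,\label{a}\\
\sup_{0<h\le1/2}\ \frac1h\iint_{C_{[1-h,1+h]}}|Z\Phi_n|^2\,dx\,dt\longrightarrow0 .\label{b}
\end{gather}

\subsection{Extraction of the bubble}
Pass to a subsequence along which $\Phi_n$ converges weakly in $H^1(C_{[1/2,3/2]})$, and the energy densities of $\Phi_n$ at $t=1$ converge weakly to a finite measure $\mu$ on the closed unit disc. By \eqref{b}, the weak limit of $\Phi_n$ has the form $\psi(x/t)$ with $\psi\in H^1(B(0,1);\M)$.

\medskip\noindent\textbf{The energy concentrates.} Suppose that $\mu(\{x\})<E_1$ for every $x$ in the open unit disc. Then Proposition~\ref{cpt}, with $X=Z$, applies in a small double cone around each point $(1,x)$. Hence $\Phi_n$ converges strongly in $H^1_{loc}$ in a neighborhood of $\{1\}\times B(0,1)$, and $\psi(x/t)$ is a weak solution there. By homogeneity it is a weak solution in the whole open cone, so it is constant by Proposition~\ref{ss}. Thus, for small $h>0$,
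\[
\int_{1-h}^{1+h}\E_{B(0,\gamma+h)}[\Phi_n](t)\,dt\longrightarrow0 .
\]
But the integrand is at least $c$, by \eqref{a} and \eqref{fsp}. This contradiction shows that $\mu(\{b\})\ge E_1$ for some $b$ with $|b|<1$.

\medskip\noindent\textbf{The scale.} Choose $R<(1-|b|)/2$ so small that $b$ is the only atom of $\mu$ in $\overline{B(b,R)}$ with mass at least $E_1/2$. The function
\[
m_n(\ell)=\max_{|y-b|\le R}\E_{B(y,\ell)}[\Phi_n](1),\qquad0\le\ell\le R,
\]
is continuous and vanishes at $0$. For each fixed $\ell>0$ we have $\liminf m_n(\ell)\ge E_1$. So there are $\ell_n\to0$ with $m_n(\ell_n)=E_1/2$. Let the maximum be attained at $y_n$. Every limit point of $y_n$ is an atom of mass at least $E_1/2$, so $y_n\to b$. Set
\[
\Psi_n(t,x)=\Phi_n(1+\ell_nt,\,y_n+\ell_nx).
\]
The domains of these maps exhaust $\R^{2+1}$. For each fixed $x$ and all large $n$,
\begin{equation}\label{unit}
\E_{B(x,1)}[\Psi_n](0)\le\E_{B(0,1)}[\Psi_n](0)=E_1/2 .
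\end{equation}
In the new variables $Z$ becomes a multiple of $\partial_t+b_n\cdot\nabla_x$, where $b_n=(y_n+\ell_nx)/(1+\ell_nt)$ tends to $b$ locally uniformly. So \eqref{b}, with $h$ an arbitrary fixed multiple of $\ell_n$, gives
\[
(\partial_t+b\cdot\nabla_x)\Psi_n\to0\qquad\text{in }L^2_{loc}(\R^{2+1}).
\]
A subsequence of $\Psi_n$ therefore converges weakly in $H^1_{loc}$ to a traveling wave $\Psi(t,x)=W(x-tb)$. Its energy is independent of $t$ and is at most $E$.

\medskip\noindent\textbf{Strong convergence.} By \eqref{unit} and Proposition~\ref{cpt}, the convergence is strong in $H^1_{loc}$ in the slab $|t|<\frac12$. There $\Psi$ is a weak solution, and by translation it is one everywhere. Averaging \eqref{fsp} over $|t'|\le\frac14$, we get for all $T,A>0$
\begin{equation}\label{nolos}
\limsup_{n\to\infty}\sup_{|t|\le T}\E_{B(0,A)}[\Psi_n](t)
\le\lim_{n\to\infty}2\int_{-1/4}^{1/4}\E_{B(0,A+T+1)}[\Psi_n](t')\,dt'\le\E[\Psi].
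\end{equation}
With \eqref{unit}, this shows that $\E[\Psi]\ge E_1/2$. On $\Omega=[-T,T]\times B(0,A)$, weak convergence and \eqref{nolos} also give
\[
\limsup_{n\to\infty}\|\nabla_{t,x}(\Psi_n-\Psi)\|_{L^2(\Omega)}^2\le4T\,\E[\Psi]-\|\nabla_{t,x}\Psi\|_{L^2(\Omega)}^2 .
\]
The left side is nondecreasing in $A$, and the right side tends to zero as $A\to\infty$. Hence $\Psi_n\to\Psi$ strongly in $H^1_{loc}(\R^{2+1})$.

\medskip\noindent\textbf{The harmonic map.} Take coordinates in which $b=(\beta,0)$, and write
\[
\Psi(t,x)=\Phi^{(\infty)}\Big(\frac{x_1-\beta t}{\sqrt{1-\beta^2}},\,x_2\Big).
\]
By Lorentz invariance, $\Phi^{(\infty)}$ is a nonconstant weakly harmonic map of finite energy. It is smooth by Theorem~\ref{helein}. Its Hopf differential is entire and integrable, hence zero, so $|\partial_1\Phi^{(\infty)}|=|\partial_2\Phi^{(\infty)}|$. A change of variables now gives
\[
0<\E[\Phi^{(\infty)}]=\sqrt{1-\beta^2}\;\E[\Psi]\le E .
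\]
This proves A), with $x_n=t_ny_n$ and $r_n=t_n\ell_n$.

\subsection{The alternatives are exclusive}
Suppose that A) and B) both hold, and let $\Psi$ be the limit in A). Along a subsequence, the rescaled maps converge in $L^2_{loc}(\R^2)$ at some fixed time $t$, and $r_n=\theta_n2^{-k_n}$ with $k_n\in\Z$ and $\theta_n\to\theta\in[1,2]$. For each extension in B), the uniformly bounded functions $\Phi(t_n+r_nt,\,x_n+2^{-k_n}x)$ then converge in $L^2_{loc}$ to $V(x)=\Psi(t,x/\theta)$. The limit $V$ does not depend on the extension.

Passing to the limit in \eqref{disp} gives $\|P_kV\|_{L^\infty}\le\epsilon$ for all $k$ and all $\epsilon>0$. Thus $V$ is a bounded function whose Fourier transform is supported at the origin, so it is constant. This contradicts $\E[\Phi^{(\infty)}]>0$, and completes the proof of Theorems~\ref{blow} and~\ref{scat}.\qed

\end{document}
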